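\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\co}{co}

\begin{document}

\title[Averages in quasi-Banach spaces by a gliding hump]
{A short proof that the fundamental theorem of calculus fails without local convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac and Ansorena proved that the fundamental theorem of calculus fails in every non-locally convex quasi-Banach space. More precisely, the averages of a continuous Riemann-integrable function with values in such a space can be bounded and separately continuous but not jointly continuous, bounded but not separately continuous, or neither bounded nor separately continuous. We give a short, self-contained proof of all three statements by a gliding hump argument in the plane. The same argument shows that the fundamental theorem of calculus fails in every non-locally convex $F$-space.
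\end{abstract}

\maketitle

\section{Introduction and background}

Let $X$ be a quasi-Banach space and $I=[0,1]$. A function $f:I\to X$ is \emph{Riemann-integrable} if its Riemann sums $S(f,P)$ converge as the mesh of the tagged partition $P$ tends to $0$. Its \emph{average function} is defined on $I^2$ by
\begin{equation}\label{ave}
\Ave[f](s,t)=\frac{1}{t-s}\int_s^t f(u)\,du\quad (s\ne t),\qquad \Ave[f](t,t)=f(t),
\end{equation}
where $\int_s^t=-\int_t^s$. When $X$ is a Banach space and $f$ is continuous, $\Ave[f]$ is jointly continuous. It is then bounded and separately continuous, and the latter property contains the fundamental theorem of calculus.

None of this survives the loss of local convexity. Mazur and Orlicz \cite{MO} found that a continuous function need not even be integrable, and assuming integrability does not repair matters. For $X=\ell_p$, $0<p<1$, Popov \cite[Theorem 2.1]{Popov} constructed a continuous Riemann-integrable function whose averages are neither bounded nor separately continuous. Albiac and Ansorena obtained bounded averages that are not separately continuous in $\ell_p$, and unbounded, separately continuous averages in any non-locally convex quasi-Banach space \cite[Theorems 1.1 and 4.1]{AA-NA}. They then settled the remaining cases with the following three results \cite[Theorems 1.3--1.5]{AA}.

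\begin{thm}\label{A}
For every non-locally convex quasi-Banach space $X$ there is a continuous Riemann-integrable $f:I\to X$ for which $\Ave[f]$ is bounded and separately continuous, but not jointly continuous.
\end{thm}

\begin{thm}\label{B}
For every non-locally convex quasi-Banach space $X$ there is a continuous Riemann-integrable $f:I\to X$ for which $\Ave[f]$ is bounded, but not separately continuous.
\end{thm}

\begin{thm}\label{C}
For every non-locally convex quasi-Banach space $X$ there is a continuous Riemann-integrable $f:I\to X$ for which $\Ave[f]$ is unbounded and not separately continuous.
\end{thm}

The proof in \cite{AA} starts from five criteria, taken from \cite{AA-NA,AA-Studia}, that express the properties of an infinite chain of tent functions in terms of a vector series. The series is assembled from nearly extremal convex combinations of each length, paired with their mirror images to force cancellation. A case analysis of its segments leads to five further criteria, which are then checked for suitable weights.

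The purpose of this note is to replace all of that by one observation. If a continuous, compactly supported function with finite-dimensional range is small, then the set where its average function is not small is a \emph{compact subset of the plane that misses the diagonal}. Compressing the function towards a point $a$ shrinks this set towards the diagonal point $(a,a)$, so a sequence of such sets can be made pairwise disjoint. When the compressed functions are added, at most one summand matters at each point of $I^2$. The same compression makes the sum Riemann-integrable. No cancellation or growth estimate is needed, and the supports of the summands may overlap.

The ingredients have precedents. The gliding hump method is classical. Turning a convex combination into the integral of a row of bumps is a device used in \cite{Popov,AA-NA,AA} and by Kalton \cite[proof of Theorem 4]{Kalton}. The normalization in Lemma~\ref{bump}, which zooms in on an interval where the average is largest, is used for polygonal curves by Albiac, Ansorena and Wald \cite[Lemma 3.1]{AAW}. By a multiscale construction they obtain a nowhere differentiable Lipschitz curve in every non-locally convex quasi-Banach space. That statement does not give the theorems above, where the curve has to be the indefinite Riemann integral of a continuous function.

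Section~\ref{technique} contains the two lemmas we need, and Section~\ref{proofs} derives the theorems. Apart from basic facts on quasi-Banach spaces and $F$-spaces, for which see \cite{KPR,Rolewicz}, we use no result from the works cited.

\section{A technique for superposing bumps}\label{technique}

We regard $X$ as a real space. The Aoki--Rolewicz theorem says that, after passing to an equivalent quasi-norm, there is $0<p\le1$ such that
\[
\rho(x)=\Vert x\Vert^p
\]
is subadditive, and hence continuous. We measure vectors with $\rho$ throughout.

A \emph{bump} is a continuous, compactly supported function $h:\R\to X$ with values in a finite-dimensional subspace. Ordinary calculus applies in that subspace, so \eqref{ave} defines a \emph{continuous} function $\Ave[h]$ on $\R^2$. This function \emph{vanishes at infinity}. Indeed, the integrals $\int_s^t h$ form a bounded set and, if $h$ is supported in $[-r,r]$, then $\Ave[h](s,t)\neq0$ forces $|t-s|\ge\max\{|s|,|t|\}-r$. Note also that for every nonconstant affine map $\phi:\R\to\R$,
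\begin{equation}\label{affine}
\Ave[h\circ\phi](s,t)=\Ave[h](\phi(s),\phi(t)).
\end{equation}

The lack of local convexity enters only through the first lemma.

\begin{lem}\label{bump}
Suppose that $X$ is not locally convex, and let $0<\varepsilon\le M$. There is a bump $h$ such that $\rho(h(t))<\varepsilon$ for all $t$ and
\[
\rho(\Ave[h](0,1))=\max_{z\in\R^2}\rho(\Ave[h](z))=M.
\]
\end{lem}

\begin{proof}
The convex hull of $\{x:\rho(x)<\varepsilon\}$ is unbounded, for otherwise its multiples would form a base of convex neighborhoods of $0$. Hence there are $0=t_0<\dots<t_m=1$ and vectors $x_j$ with $\rho(x_j)<\varepsilon$ such that
\[
x=\frac12\sum_{j=1}^m(t_j-t_{j-1})x_j
\]
satisfies $\rho(x)>M$. Let $g$ be the bump that vanishes outside $I$ and at each $t_j$, equals $x_j$ at the midpoint of $[t_{j-1},t_j]$, and is affine in between. Then $\rho(g(t))<\varepsilon$ for all $t$, and $\Ave[g](0,1)=x$. Thus $\rho\circ\Ave[g]$ attains a maximum $L>M$ at some point $(c,d)$, and $c\ne d$ because $L>\varepsilon$. By \eqref{affine}, we may take $h(t)=(M/L)^{1/p}g(c+(d-c)t)$.
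\end{proof}

\begin{lem}\label{hump}
For each $n\ge1$ let $a_n\in[0,1)$, and let $h_n$ be a bump with $\rho(h_n(t))<4^{-n}$ for all $t$. There are numbers $0<\delta_n\le(1-a_n)/n$ such that the bumps
\[
g_n(t)=h_n\Big(\frac{t-a_n}{\delta_n}\Big)
\]
have the following properties.
\begin{enumerate}
\item[(i)] The sets $K_n=\{z\in\R^2:\rho(\Ave[g_n](z))\ge4^{-n}\}$ are pairwise disjoint, and $K_n\subseteq(a_n-2^{-n},a_n+2^{-n})^2$.
\item[(ii)] The function $f=\sum_{n}g_n$ is continuous, it is Riemann-integrable on every $[s,t]\subseteq I$, and $\Ave[f]=\sum_n\Ave[g_n]$ pointwise on $I^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose the $\delta_n$ one after another. Each of the two parts only requires $\delta_n$ to be small enough.

(i) The set $H_n=\{z\in\R^2:\rho(\Ave[h_n](z))\ge4^{-n}\}$ is compact and misses the diagonal. By \eqref{affine},
\[
K_n=(a_n,a_n)+\delta_nH_n,
\]
so the same is true of $K_n$. In particular, $(a_n,a_n)$ has a neighborhood disjoint from $K_1\cup\dots\cup K_{n-1}$. For small $\delta_n$, the set $K_n$ lies both in this neighborhood and in the required square.

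(ii) The series defining $f$ converges uniformly, so $f$ is continuous. The convex hull $C_n$ of $h_n(\R)=g_n(\R)$ contains $0$, and it is compact by finite-dimensionality. The bump $g_n$ vanishes outside an open interval $J_n$ whose length $|J_n|$ is proportional to $\delta_n$. Take $\delta_n$ so small that $\rho\le4^{-n}$ on the set $|J_n|\,C_n$.

Let $P$ be any tagged partition of $[s,t]\subseteq I$. The intervals of $P$ contained in $J_n$ together contribute to $S(g_n,P)$ a vector of $|J_n|\,C_n$. At most two other intervals of $P$ meet $J_n$, and each contributes a vector $\lambda g_n(u)$ with $0\le\lambda\le1$. Therefore
\[
\rho(S(g_n,P))\le3\cdot4^{-n}.
\]
The limit $\int_s^tg_n$ obeys the same bound. So $y=\sum_n\int_s^tg_n$ exists and, for every $N$,
\[
\rho(S(f,P)-y)\le\sum_{n\le N}\rho\Big(S(g_n,P)-\int_s^tg_n\Big)+6\sum_{n>N}4^{-n}.
\]
Letting the mesh of $P$ tend to $0$ and then $N\to\infty$, we see that $f$ is Riemann-integrable on $[s,t]$ with integral $y$. This proves the formula for $\Ave[f]$ off the diagonal. On the diagonal it is the definition of $f$.
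\end{proof}

\section{Proofs of the main theorems}\label{proofs}

Let $X$ be non-locally convex. Given numbers $a_n\in[0,1)$ and $M_n\ge1$, let $h_n$ be the bump of Lemma~\ref{bump} for $\varepsilon=4^{-n}$ and $M=M_n$. Let $f:I\to X$ be the continuous Riemann-integrable function that Lemma~\ref{hump} builds from these bumps.

By \eqref{affine}, $\rho\circ\Ave[g_n]$ attains its maximum $M_n$ at the point
\[
z_n=(a_n,a_n+\delta_n)\in K_n\cap I^2.
\]
Each point of $I^2$ lies in at most one of the sets $K_n$, and $\sum_n4^{-n}=1/3$. Hence the formula $\Ave[f]=\sum_n\Ave[g_n]$ gives
\begin{gather}
\rho(\Ave[f](z))\le\sup_nM_n+\tfrac13\qquad(z\in I^2),\label{upper}\\
\big|\rho(\Ave[f](z_n))-M_n\big|\le\tfrac13,\qquad\text{while}\qquad\rho(\Ave[f](0,0))\le\tfrac13.\label{peak}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $a_n=2^{-n}$ and $M_n=1$. By \eqref{upper}, $\Ave[f]$ is bounded. Since $z_n\to(0,0)$, it is not jointly continuous, by \eqref{peak}. As $K_n\subseteq(0,2^{1-n})^2$, a horizontal or vertical segment in $I^2$ meets only finitely many of the sets $K_n$. On such a segment the series of continuous functions $\sum_n\Ave[g_n]$ therefore converges uniformly. Thus $\Ave[f]$ is separately continuous.
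\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $a_n=0$ and $M_n=1$. By \eqref{upper}, $\Ave[f]$ is bounded. Now $z_n=(0,\delta_n)$, so \eqref{peak} shows that $t\mapsto\Ave[f](0,t)$ is discontinuous at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $a_n=0$ and $M_n=n$. By \eqref{peak}, the function $t\mapsto\Ave[f](0,t)$ is unbounded on every neighborhood of $0$, and so it is also discontinuous at $0$.
\end{proof}

The fourth choice, $a_n=2^{-n}$ and $M_n=n$, gives in the same way the unbounded, separately continuous averages of \cite[Theorem 4.1]{AA-NA}.

\begin{rem}
Off the diagonal, the values of $\Ave[f]$ are the difference quotients of $F(t)=\int_0^tf$. In Theorem~\ref{C}, then, $F$ has no derivative at $0$, and the fundamental theorem of calculus fails. In Theorem~\ref{A}, $F$ is Lipschitz and continuously differentiable, but its difference quotients have no continuous extension to $I^2$. This is the strict inclusion $\mathcal C^{(1)}_{\mathrm{Kal}}(I,X)\subsetneqq\mathcal C^{(1)}_{\mathrm{Lip}}(I,X)$ of \cite{AA}.

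One can also make $F$ Lipschitz and non-differentiable at every point of a given nonempty countable set $D\subseteq[0,1)$. Let $(a_n,M_n)$ take each value in $D\times\{1,2\}$ infinitely often. Then $F$ is Lipschitz by \eqref{upper}. By \eqref{peak}, for $a\in D$ the lower limit of $\rho(\Ave[f](a,t))$ as $t\to a^+$ is at most $4/3$, and the upper limit is at least $5/3$.
\end{rem}

\begin{rem}
The fundamental theorem of calculus fails in every non-locally convex $F$-space (complete metric linear space) $X$. The topology of $X$ is given by a complete metric $\rho(x-y)$, where $\rho$ is subadditive and $\rho(\lambda x)\le\rho(x)$ for $|\lambda|\le1$ (see \cite[Chapter 1]{Rolewicz}). Nothing else about $\rho$ was used in Lemma~\ref{hump}.

Some ball centered at $0$ contains no convex neighborhood of $0$, and after multiplying $\rho$ by a constant we may assume that it is $\{\rho<1\}$. Then $\frac1{2n}\co\{\rho<4^{-n}\}$ is not contained in $\{\rho<1\}$. The piecewise affine construction in the proof of Lemma~\ref{bump} thus gives bumps $h_n$ with $\rho(h_n(t))<4^{-n}$ for all $t$ and $\rho(\frac1n\Ave[h_n](0,1))\ge1$. Apply Lemma~\ref{hump} with $a_n=0$. The point $(0,\delta_n)$ lies in $K_n$, hence in no other $K_m$, and so
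\[
\rho\big(\tfrac1n\Ave[f](0,\delta_n)\big)\ge\tfrac23\qquad(n\ge1).
\]
If $t\mapsto\int_0^tf$ had a derivative at $0$, the left-hand side would tend to $0$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{AA-NA}
F. Albiac and J. L. Ansorena, \emph{Lipschitz maps and primitives for continuous functions in quasi-Banach spaces}, Nonlinear Anal. \textbf{75} (2012), 6108--6119.

\bibitem{AA-Studia}
F. Albiac and J. L. Ansorena, \emph{On a problem posed by M. M. Popov}, Studia Math. \textbf{211} (2012), 247--258.

\bibitem{AA}
F. Albiac and J. L. Ansorena, \emph{Optimal average approximations for functions mapping in quasi-Banach spaces}, J. Funct. Anal. \textbf{266} (2014), 3894--3905. Statements are numbered as in arXiv:1308.6127.

\bibitem{AAW}
F. Albiac, J. L. Ansorena and P. Wald, \emph{Differentiability of Lipschitz curves in $p$-Banach spaces}, preprint (2026), arXiv:2609.26992.

\bibitem{Kalton}
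N. J. Kalton, \emph{The existence of primitives for continuous functions in a quasi-Banach space}, Atti Sem. Mat. Fis. Univ. Modena \textbf{44} (1996), 113--117; arXiv:math/9408206.

\bibitem{KPR}
N. J. Kalton, N. T. Peck and J. W. Roberts, \emph{An $F$-space sampler}, London Math. Soc. Lecture Note Ser. 89, Cambridge University Press, 1984.

\bibitem{MO}
S. Mazur and W. Orlicz, \emph{Sur les espaces m\'etriques lin\'eaires I}, Studia Math. \textbf{10} (1948), 184--208.

\bibitem{Popov}
M. M. Popov, \emph{On integrability in $F$-spaces}, Studia Math. \textbf{110} (1994), 205--220.

\bibitem{Rolewicz}
S. Rolewicz, \emph{Metric linear spaces}, 2nd ed., D. Reidel, Dordrecht, 1985.

\end{thebibliography}

\end{document}
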